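\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{An infinitely generated group of splendid stable autoequivalences}
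\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 20J05, 16E35, 20H10}
\keywords{Splendid stable equivalence, endotrivial complex, Borel-Smith conditions, stability condition, Fuchsian group}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. Weakly endotrivial complexes induce splendid stable autoequivalences of $kG$, and like endotrivial modules, they form a finitely generated group. We show that the group of all splendid stable autoequivalences need not be finitely generated. For $p=2$ and a solvable group of order $192$, it has a subgroup of finite index which maps onto a free group of infinite rank. For arbitrary $G$, we show that weakly endotrivial complexes account, up to finite index, for exactly those autoequivalences which are locally shifts of Morita equivalences.
\end{abstract}

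\section{Introduction}

Puig \cite{Pu90} proved that the group of endotrivial modules of a finite $p$-group $P$ is finitely generated. His theorem can be read as a finiteness statement about equivalences, since by Carlson and Rouquier \cite{CR00}, the stable autoequivalences of Morita type of $kP$ are generated by endotrivial modules and algebra automorphisms. The same two themes appear in Miller's work on complexes of $p$-permutation modules. Endotrivial complexes induce splendid Rickard autoequivalences \cite{Mi24}, weakly endotrivial complexes induce splendid stable autoequivalences \cite{Mi}, and both kinds of complexes form finitely generated groups. The first of these groups is completely determined in \cite{Mi25}.

Splendid equivalences are the ones predicted by Rickard's refinement \cite{Ri96} of Brou\'e's abelian defect group conjecture. Their stable versions are the objects which Rouquier's inductive approach \cite{Ro01} assembles from local data. It is therefore natural to ask how many of them come from endotrivial complexes, and whether Puig's finiteness theorem extends to all of them. The computations of groups of stable autoequivalences of blocks known to us, such as those in \cite{CR00} and \cite{Ma21}, give groups which are finitely generated modulo Morita equivalences. In this paper we answer the first question, and show that the answer to the second is no. The groups concerned are the following.

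\begin{definition}\label{def:groups}
Let $\calD(G)$ be the category of direct summands of finite direct sums of bimodules $kG\otimes_{kP}kG$, where $P$ is a $p$-subgroup of $G$. A \textit{splendid complex} is an object of $K^b(\calD(G))$.
\begin{enumerate}
\item The group $\calR_k(G)$ of \textit{splendid Rickard autoequivalences} consists of the isomorphism classes of objects of $K^b(\calD(G))$ which are invertible under $\otimes_{kG}$.
\item The group $\calS_k(G)$ of \textit{splendid stable autoequivalences} consists of the isomorphism classes of invertible objects in the Verdier quotient of $K^b(\calD(G))$ by the bounded complexes of projective bimodules.
\item An element $X\in\calS_k(G)$ is \textit{locally Morita} if, for each nontrivial $p$-subgroup $Q$, the Brauer construction $X(\Delta Q)$ has homology in only one degree. These elements form a subgroup $\calS^0_k(G)$.
\end{enumerate}
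\end{definition}

Our main result is Theorem \ref{thm:main}. Let $V$ be the normal Klein four subgroup of $S_4$, and set
\begin{equation}\label{eq:G}
H=\{(a,b)\in S_4\times S_4\mid aV=bV\},\qquad G=H\rtimes\langle x\rangle\leq S_4\wr C_2,
\end{equation}
where $x$ exchanges the two coordinates. The group $G$ has order $192$. In characteristic $2$ its group algebra is a single block, since $V\times V$ is normal and self-centralizing.

\begin{theorem}\label{thm:intro1}
Let $p=2$ and let $G$ be the group \eqref{eq:G}. Then $\calS_k(G)$ is not finitely generated. More precisely, there is an exact sequence
\[1\to\calS^0_k(G)\to\calS_k(G)\to I\to 1\]
in which $I$ is a Fuchsian group containing a free group of infinite rank with finite index.
\end{theorem}

The kernel in this sequence is described by relatively endotrivial complexes, and this holds for all groups and all primes. The next statement is Theorem \ref{thm:locmor}.

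\begin{theorem}\label{thm:intro2}
For every finite group $G$, the group $\calS^0_k(G)$ is finitely generated, and the autoequivalences induced by weakly endotrivial complexes form an abelian subgroup of finite index in it. If the centralizer of every nontrivial $p$-subgroup of $G$ is a $p$-group, then $\calS_k(G)=\calS_k^0(G)$.
\end{theorem}

The group \eqref{eq:G} violates the last hypothesis at just one conjugacy class of subgroups, that of $\langle x\rangle$, where $C_G(x)\cong\langle x\rangle\times S_4$. A splendid stable autoequivalence of $kG$ thus determines a derived autoequivalence of $kS_4$. Modulo shifts and Morita equivalences, the splendid Rickard autoequivalences of $kS_4$ form a Fuchsian group $F$, and $I$ is the subgroup of $F$ which extends to $G$. Twists by projective bimodules always extend, so $I$ contains an infinite normal subgroup of $F$. On the other hand, the Borel-Smith conditions force $I$ into the kernel of a nonzero homomorphism $F\to\Z$. By a theorem of Greenberg \cite{Gr60}, no finitely generated subgroup has both properties.

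Several ingredients have close precedents. The local criterion for invertibility and the method of extending a twist from a centralizer are due to Rickard \cite{Ri96} and Rouquier \cite{Ro01}. Our two twists for $S_4$ are variants of the periodic twists of Grant \cite{Gr13}, and one is a $\mathbb{P}^2$-twist in the sense of Huybrechts and Thomas \cite{HT06}. Realizing autoequivalences as isometries of the disc through stability conditions is familiar from \cite{BQS20}. Our obstruction comes from a cycle of elementary abelian subgroups, as does Bouc's obstruction to gluing endo-permutation modules \cite{Bo09}. What is new is that such an obstruction, imposed on a nonabelian local group, destroys finite generation.

Section 2 collects the facts we need on splendid complexes. Section 3 recalls h-marks and proves Theorem \ref{thm:intro2}. Section 4 constructs the twists for $S_4$, and Section 5 shows that $F$ is Fuchsian. Section 6 studies which elements of $F$ extend to $G$, and Section 7 completes the proof of Theorem \ref{thm:intro1}.

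\textbf{Notation:} The field $k$ is algebraically closed of characteristic $p>0$. Modules are finitely generated and complexes are bounded. We index complexes homologically, so $M[i]$ has the module $M$ in degree $i$. A $(kG,kG)$-bimodule is a $k[G\times G]$-module via $(g,h)m=gmh^{-1}$, and $\Delta Q=\{(u,u)\mid u\in Q\}$. We write $M(Q)$ for the Brauer construction and $M^*$ for the $k$-dual. A \textit{tilting complex} means a two-sided tilting complex. For a group $U$, we set $U^\#=U\setminus\{1\}$.

\section{Splendid complexes and the Brauer construction}

The results of this section are essentially contained in \cite{Bo98}, \cite[Section 4]{Ri96} and \cite[Section 5]{Ro01}. We include proofs of the precise forms used later.

The category $\calD(G)$ contains $kG$ and the projective bimodules. Its objects are projective on each side, and it is closed under $\otimes_{kG}$ and $(-)^*$. As $kG$ is symmetric, $X^*$ is both a left and a right dual of a splendid complex $X$. The complexes of projective bimodules form a two-sided thick ideal, so the quotient in Definition \ref{def:groups} is monoidal. The Brauer construction of $X$ at a $p$-subgroup of $G\times G$ vanishes unless that subgroup is conjugate to some $\Delta Q$.

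\begin{lemma}\label{lem:brauer}
Let $Q$ be a $p$-subgroup of $G$ and set $C=C_G(Q)$. Then $X\mapsto X(\Delta Q)$ is a monoidal functor $\calD(G)\to\calD(C)$, and there is a natural isomorphism of $kC$-modules
\[(X\otimes_{kG}k)(Q)\cong X(\Delta Q)\otimes_{kC}k.\]
\end{lemma}
\begin{proof}
There are natural maps from $X(\Delta Q)\otimes_{kC}X'(\Delta Q)$ to $(X\otimes_{kG}X')(\Delta Q)$, and from $X(\Delta Q)\otimes_{kC}k$ to $(X\otimes_{kG}k)(Q)$. It is enough to examine them on the linearizations of bisets $\Omega=G\times_PG$ and $\Omega'=G\times_{P'}G$.

Let $\pi:\Omega\to G$ be multiplication. It maps $\Omega^{\Delta Q}$ into $C$. Hence every $(C\times C)$-orbit in $\Omega^{\Delta Q}$ contains a point over $1$, and the stabilizer of such a point is the diagonal of a $p$-subgroup of $C$. Thus $k[\Omega^{\Delta Q}]\in\calD(C)$.

Each right $G$-orbit in $\Omega$ is free and contains a point $\omega$ with $\pi(\omega)=1$. If $u\omega=\omega g$, then applying $\pi$ gives $g=u$. So the orbit is $Q$-stable exactly when $\omega$ is fixed by $\Delta Q$, and in that case its $\Delta Q$-fixed points are the elements of $\omega C$. This gives bijections $\Omega^{\Delta Q}/C\to(\Omega/G)^Q$ and $\Omega^{\Delta Q}\times_C\Omega'^{\Delta Q}\to(\Omega\times_G\Omega')^{\Delta Q}$.
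\end{proof}

\begin{lemma}\label{lem:minimal}
Let $\Gamma$ be a finite group and $M$ a complex of $p$-permutation $k\Gamma$-modules with no nonzero contractible summand.
\begin{enumerate}
\item If $M(Q)$ has no homology outside degree $0$ for all nontrivial $p$-subgroups $Q$, then $M_i$ is projective for $i\neq0$.
\item If $M(Q)$ is acyclic for all nontrivial $p$-subgroups $Q$, then every $M_i$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (a) fails. Let $Q\neq1$ be maximal among the vertices of indecomposable summands of the $M_i$ with $i\neq 0$. After dualizing, we may assume that $Q$ occurs in a positive degree. Let $i$ be the largest such degree, and let $N$ be an indecomposable summand of $M_i$ with vertex $Q$.

We have $M_{i+1}(Q)=0$, so $d_i(Q)$ is injective. Since $N(Q)$ is a nonzero projective $k[N_\Gamma(Q)/Q]$-module, its embedding in $M_{i-1}(Q)$ has a retraction $r$, and $r$ is a relative trace from the trivial subgroup. The Brauer map sends $\tr_Q^\Gamma\Hom_{kQ}(M_{i-1},N)$ onto the space of such traces. Thus $r=s(Q)$ for some homomorphism $s:M_{i-1}\to N$. The endomorphism $sd_i$ of $N$ is not nilpotent, so it is invertible. A contractible summand therefore splits off $M$, a contradiction.

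For (b), shift $M$ so that $M_0=0$ and apply (a).
\end{proof}

\begin{prop}\label{prop:local}
Let $X$ be a splendid complex.
\begin{enumerate}
\item $X$ represents an element of $\calS_k(G)$ if and only if $X(\Delta Q)$ is a tilting complex for $kC_G(Q)$ for every nontrivial $p$-subgroup $Q$.
\item $X$ represents an element of $\calR_k(G)$ if and only if the same holds for every $p$-subgroup $Q$.
\end{enumerate}
For $Q\neq1$, the Brauer construction gives a homomorphism $\calS_k(G)\to\calR_k(C_G(Q))$.
\end{prop}
\begin{proof}
The functor $-(\Delta Q)$ is monoidal, and it kills projective bimodules if $Q\neq1$. This proves the forward implications and the last assertion. Conversely, a monoidal functor preserves duals. So if $X(\Delta Q)$ is a tilting complex, the cones of the adjunction maps $kG\to X\otimes_{kG}X^*$ and $X^*\otimes_{kG}X\to kG$ become acyclic at $\Delta Q$. If this holds for all $Q\neq1$, then Lemma \ref{lem:minimal} shows that both cones are homotopy equivalent to complexes of projective bimodules. If it also holds for $Q=1$, these complexes are acyclic, hence contractible.
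\end{proof}

\section{h-marks and locally Morita autoequivalences}

Let $M$ be a complex of $p$-permutation $kG$-modules. If the total homology of $M(Q)$ is one-dimensional, the degree in which it lies is the \textit{h-mark} $h_M(Q)$. The complex $M$ is \textit{endotrivial} if and only if all its h-marks are defined \cite{Mi24}. We call $M$ \textit{weakly endotrivial} if $h_M(Q)$ is defined for all $Q\neq1$. When $p$ divides $|G|$, this is weak endotriviality relative to the module $kG$, by \cite[Theorem 7.2]{Mi}. We need one of the Borel-Smith conditions.

\begin{lemma}[{\cite[Lemma 10.2(d)]{Mi}}]\label{lem:borel}
Let $p=2$, and let $M$ be an endotrivial complex for a Klein four group $U$. Then
\[h_M(1)=\sum_{u\in U^\#}h_M(\langle u\rangle)-2h_M(U).\]
\end{lemma}

\begin{remark}\label{rmk:marks}
A tilting complex for a symmetric algebra which has homology in only one degree is, in the derived category, a shift of an invertible bimodule. Over a local algebra, every tilting complex has this form \cite{RZ03}.

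Suppose $X\in\calS_k(G)$, $Q\neq1$, and $X(\Delta Q)$ has homology in only one degree. We denote that degree by $h_X(Q)$. It is additive under tensor products. If $C_G(Q)$ is a $p$-group, then $h_X(Q)$ is always defined, and Lemma \ref{lem:brauer} shows that it is the h-mark of $X\otimes_{kG}k$ at $Q$.
\end{remark}

If $M$ is weakly endotrivial, then $X=\Ind_{\Delta G}^{G\times G}M$ is a splendid stable autoequivalence \cite[Theorem 7.4]{Mi}. Indeed $X(\Delta Q)\cong\Ind_{\Delta C}^{C\times C}M(Q)$ with $C=C_G(Q)$, so $X$ is locally Morita and $h_X=h_M$. Induction takes $\otimes_k$ to $\otimes_{kG}$ and commutes with duals. The elements so obtained therefore form an abelian subgroup of $\calS_k^0(G)$.

\begin{theorem}\label{thm:locmor}
The group $\calS_k^0(G)$ is finitely generated, and the subgroup induced by weakly endotrivial complexes has finite index in it. If $C_G(Q)$ is a $p$-group for all nontrivial $p$-subgroups $Q$, then $\calS_k(G)=\calS_k^0(G)$.
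\end{theorem}
\begin{proof}
The map $X\mapsto h_X$ is a homomorphism from $\calS_k^0(G)$ to a free abelian group of finite rank. We show that its kernel is finite. Suppose $h_X=0$, and choose $X$ without contractible summands. By Lemma \ref{lem:minimal}, $X_i$ is projective for $i\neq0$, so the class of $X$ is that of $X_0$. Hence $X_0\otimes_{kG}X_0^*\cong kG$ in the stable category of bimodules.

If $N$ is a nonprojective summand of $X_0$, then $N\otimes_{kG}N^*$ is nonprojective, because $N$ is a summand of $N\otimes_{kG}N^*\otimes_{kG}N$. So the number of nonprojective indecomposable summands of $X_0$ is at most the number of blocks of $kG$. There are finitely many indecomposable $p$-permutation bimodules, so the kernel is finite and $\calS_k^0(G)$ is finitely generated.

Choose $n\geq1$ divisible by the order of every permutation of the simple $kC_G(Q)$-modules, for every $Q$. If $X\in\calS^0_k(G)$, the local Morita equivalences of $X^{\otimes n}$ fix the trivial modules. By Lemma \ref{lem:brauer}, $X^{\otimes n}\otimes_{kG}k$ is weakly endotrivial with h-marks $nh_X$. This proves the assertion on the index. The last statement follows from Remark \ref{rmk:marks}.
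\end{proof}

\section{Two twists for $S_4$}

\textbf{Notation: From now on,} $p=2$, $L=S_4$ and $A=kL$. We set
\[t=(12),\qquad z=(12)(34),\qquad c=(123),\qquad V'=\langle t,z\rangle.\]
The simple $A$-modules are $k$ and a two-dimensional module $W$, and the Cartan matrix is $\left(\begin{smallmatrix}4&2\\2&3\end{smallmatrix}\right)$. In particular, every Morita autoequivalence of $A$ fixes both simple modules. We write $D^b(A)$ for the bounded derived category, and abbreviate $Y\otimes_AM$ to $YM$.

The next criterion is the usual spanning class argument for twist functors.

\begin{lemma}\label{lem:twist}
Let $e\in A$ be an idempotent and let $Y=\cone(N\to A)$, where $N$ is a complex of bimodules which are projective on each side. Suppose that $NM$ is acyclic whenever $eM$ is, and that $Ye\cong Ae[n]$ in the derived category of $(A,eAe)$-bimodules for some $n$. Then $Y$ is a tilting complex.
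\end{lemma}
\begin{proof}
Let $\mathcal{O}$ be the subcategory of $D^b(A)$ consisting of the $M$ with $eM$ acyclic. Since $A$ is symmetric, $\mathcal{O}$ is both the left and the right orthogonal of the shifts of $Ae$. Thus $\mathcal{O}$ and $Ae$ form a spanning class. The functor $Y\otimes_A-$ is isomorphic to the identity on $\mathcal{O}$, and it shifts $Ae$ while preserving its endomorphisms. So it is fully faithful on this class. It has both adjoints, and hence is fully faithful by \cite[Theorem 2.3]{Br99}. Its image is admissible and contains a spanning class, so it is an equivalence.
\end{proof}

\begin{construction}
Let $e=1+c+c^2$, a central idempotent of $kS_3$, and let $B=ekS_3\cong k\langle t\rangle$. We have $ek=k$ and $eW=0$. Define
\[R=\big(Ae\otimes_BeA\longrightarrow A\big),\]
where the map is multiplication and $A$ is in degree $0$.

Let $f$ be a primitive idempotent with $Af$ the projective cover of $W$. The algebra $\Lambda=fAf$ is local, symmetric and three-dimensional, so $\Lambda=k[\eta]/(\eta^3)$. Define
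\[T=\big(Af\otimes_kfA\xrightarrow{\ \eta\otimes1+1\otimes\eta\ }Af\otimes_kfA\longrightarrow A\big),\]
again with $A$ in degree $0$.
\end{construction}

\begin{prop}\label{prop:RT}
The complexes $R$ and $T$ belong to $\calR_k(L)$, and they have the following properties.
\begin{enumerate}
\item $Tk\cong k$ and $Tf\cong Af[2]$ in $D^b(A)$.
\item $RW\cong W$, and $Rk$ is the augmentation complex $k[L/S_3]\to k$.
\item For a nontrivial $2$-subgroup $Q\leq L$, we have $h_R(Q)=1$ if $Q$ is generated by a transposition, and $h_R(Q)=0$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
The complex $Tf$ is obtained by applying $Af\otimes_\Lambda-$ to $\Lambda\otimes_k\Lambda\to\Lambda\otimes_k\Lambda\to\Lambda$. This is the beginning of the $2$-periodic bimodule resolution of $\Lambda$. It splits on the left, and its only homology is $\Lambda$ in degree $2$. So $Tf\cong Af[2]$, and $T$ is a tilting complex by Lemma \ref{lem:twist}. For $Q\neq1$ we have $T(\Delta Q)=kC_L(Q)$. Thus $T\in\calR_k(L)$ by Proposition \ref{prop:local}, and (a) holds because $fk=0$.

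Set $N=Ae\otimes_BeA$. Since $(1-e)kS_3$ is a matrix algebra, $A\otimes_{kS_3}A$ is the sum of $N$ and a projective bimodule. It is also a summand of $A\otimes_{k\langle t\rangle}A$, so $R$ is splendid. Statement (b) is immediate.

The element $\nu=\sum_{v\in V}v$ is central in $A$, with $\nu^2=0$ and $eAe=B\oplus B\nu$. The multiplication map $Ae\otimes_BeAe\to Ae$ is surjective, and $a\mapsto a\otimes\nu e+a\nu\otimes e$ is an isomorphism of $(A,eAe)$-bimodules from $Ae$ to its kernel. Hence $Re\cong Ae[1]$. As $Ae$ is free over $B$, Lemma \ref{lem:twist} shows that $R$ is a tilting complex.

If $Q\neq1$ is not conjugate to $\langle t\rangle$, then $N(\Delta Q)=0$. Let $C=C_L(t)=\langle t\rangle\times\langle(34)\rangle$. The fixed points of $\Delta\langle t\rangle$ on $L\times_{S_3}L$ form the biset $C\times_{\langle t\rangle}C$. So $R(\Delta\langle t\rangle)$ is the multiplication map $kC\otimes_{k\langle t\rangle}kC\to kC$, which is surjective with kernel isomorphic to $kC$. This proves (c), and $R\in\calR_k(L)$ by Proposition \ref{prop:local}.
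\end{proof}

The centralizer in $L$ of every nontrivial $2$-subgroup $Q$ is a $2$-group. Hence $h_Y(Q)$ is defined for all $Y\in\calR_k(L)$.

\begin{definition}\label{def:theta}
For $Y\in\calR_k(L)$ and a Klein four subgroup $U\leq L$, set
\[\tau_Y(U)=\sum_{u\in U^\#}h_Y(\langle u\rangle)-2h_Y(U),\qquad \theta(Y)=\tau_Y(V')-\tau_Y(V).\]
Let $\calM\leq\calR_k(L)$ be the subgroup of complexes with homology in only one degree.
\end{definition}

\begin{lemma}\label{lem:theta}
The map $\theta:\calR_k(L)\to\Z$ is a homomorphism which vanishes on $\calM$, and $\theta(R)=2$.
\end{lemma}
\begin{proof}
Additivity follows from Remark \ref{rmk:marks}. If $Y\in\calM$ has homology in degree $n$, then $Yk$ is quasi-isomorphic to $k[n]$, so it is an endotrivial complex. Lemma \ref{lem:borel} gives $\tau_Y(V)=\tau_Y(V')=n$. Finally, $V$ contains no transposition and $V'$ contains two, so $\theta(R)=2$ by Proposition \ref{prop:RT}(c).
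\end{proof}

\begin{lemma}\label{lem:noncomm}
Let $m\geq1$. Then $T^m\notin\calM$, and there is no $\Phi\in\calM$ with $T^mR^m=R^mT^m\Phi$.
\end{lemma}
\begin{proof}
The complex $T^m$ fixes $k$ and shifts $Af$ by $2m$, so it is not in $\calM$.

Set $M=R^mk$. We first check that $fM$ is not acyclic. The kernel of $k[L/S_3]\to k$ has a trivial submodule with quotient $W$. This gives a triangle $k[1]\to Rk\to W[1]\to k[2]$. Applying $R^{m-1}$, we obtain an exact sequence
\[H_1(M)\to W\to H_{-1}(R^{m-1}k)=0.\]
So $W$ is a quotient of $H_1(M)$.

Now suppose that $T^mR^m=R^mT^m\Phi$, and let $\Phi k\cong k[j]$. Evaluating at $k$ gives $T^mM\cong M[j]$. Since $T^m$ is an equivalence taking $Af$ to $Af[2m]$, we have $H_i(fT^mM)\cong H_{i-2m}(fM)$ for all $i$. The homology of $fM$ is bounded and nonzero, so $j=2m$.

For any complex $M'$, the cones of the natural maps $M'\to TM'$ and $M'\to RM'$ are, up to homotopy, complexes of free $kV$-modules. For $T$ this is clear. For $R$ it holds because $Ae\otimes_BeM'=\Ind_{S_3}^L(eM')$. Thus $M$ and $T^mM$ are both isomorphic to $k$ in the stable category of $kV$. We conclude that $\Omega^{2m}k\cong k$ as $kV$-modules, which is false.
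\end{proof}

\section{A Fuchsian group of autoequivalences}

We now let $\calR_k(L)$ act on Bridgeland's space $\Stab(A)$ of stability conditions on $D^b(A)$ \cite{Br07}. Since $K_0(D^b(A))$ has rank two, this produces an action on a Riemann surface.

\begin{theorem}[\cite{AAC18}, \cite{PSZ18}]\label{thm:contractible}
The space $\Stab(A)$ is contractible.
\end{theorem}
\begin{proof}
The algebra $A$ is Morita equivalent to a Brauer graph algebra whose graph consists of a loop and one further edge; see \cite[Chapter V]{Er90}. A Brauer graph algebra is tilting-discrete if its graph has no even cycle and at most one odd cycle \cite[Theorem 1.1]{AAC18}; compare also \cite{EJR18}. Silting and tilting complexes agree over a symmetric algebra, so $A$ is silting-discrete. The stability manifold of a silting-discrete finite-dimensional algebra is contractible \cite[Corollary B]{PSZ18}.
\end{proof}

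\begin{remark}
We use the following standard facts from \cite{Br07}.
\begin{enumerate}
\item A stability condition whose heart is the module category is specified by choosing the central charges of $k$ and $W$ freely in the semiclosed upper half plane. Taking central charges is a local isomorphism from $\Stab(A)$ to $\Hom(K_0(D^b(A)),\C)\cong\C^2$.
\item The topology comes from a generalized metric $d$. The largest and the smallest phase of any nonzero object each change by at most $d(\sigma,\sigma')$ on passing from $\sigma$ to $\sigma'$.
\item The group $\C$ acts freely and properly by translating phases and rescaling masses. This action is isometric, contains the shifts, and commutes with the isometric action of autoequivalences.
\end{enumerate}
It follows that $\Sigma=\Stab(A)/\C$ is a Riemann surface with a local isomorphism $\Sigma\to\mathbb{P}^1(\C)$, and that $\calR_k(L)$ acts holomorphically on $\Sigma$. By Theorem \ref{thm:contractible}, $\Sigma$ is connected and simply connected.
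\end{remark}

\begin{theorem}\label{thm:fuchsian}
The kernel of the action of $\calR_k(L)$ on $\Sigma$ is $\calM$. The surface $\Sigma$ is the disc, and
\[F=\calR_k(L)/\calM\]
is a nonelementary Fuchsian group with a torsion-free subgroup of finite index.
\end{theorem}
\begin{proof}
An element of $\calM$ preserves the module category up to shift and fixes both simple modules. It therefore fixes a nonempty open subset of $\Sigma$ pointwise, and so acts trivially.

Let $\sigma$ be a stability condition for which every nonzero module is semistable of phase $\frac12$. All $\sigma$-phases lie in $\frac12+\Z$. Suppose that $Y\in\calR_k(L)$ and $d(Y\sigma,w\cdot\sigma)<\frac12$ for some $w\in\C$. The object $Y=YA$ is semistable for $Y\sigma$, so its $\sigma$-phases lie in an open interval of length $1$. Hence $Y$ has homology in only one degree. This shows that $\calM$ is the kernel, and that the image of $\sigma$ in $\Sigma$ has trivial stabilizer in $F$ and a closed discrete orbit.

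By Lemma \ref{lem:noncomm}, $F$ has no abelian subgroup of finite index. If $\Sigma$ were the sphere, then $F$ would be finite. Suppose that $\Sigma$ is the plane, so that $F$ consists of affine maps. If $F$ contains no nontrivial translation, then it is abelian. Otherwise its translations form a nonzero discrete group which is preserved by the linear parts, and so they have finite index in $F$. Both cases are impossible. Thus $\Sigma$ is the disc and $F$ is Fuchsian. It is nonelementary, since elementary Fuchsian groups are virtually cyclic.

Finally, $\calR_k(L)$ acts on $K_0(D^b(A))$ through a finite group, as it preserves the positive definite Cartan form. The elements which act trivially commute with $\Sigma\to\mathbb{P}^1(\C)$, and their image $F_0$ has finite index in $F$. An element of $F_0$ with a fixed point is the identity near that point, hence everywhere. Every element of finite order has a fixed point in the disc, so $F_0$ is torsion-free.
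\end{proof}

\section{Extension from the centralizer}

For the rest of the paper, $G=H\rtimes\langle x\rangle$ is the group \eqref{eq:G}. We identify $L$ with the diagonal subgroup of $H$, so that
\[C:=C_G(x)=\langle x\rangle\times L.\]
Every subgroup of order $3$ is conjugate to $\langle c\rangle$, and $C_G(c)=\langle c\rangle\times\langle x\rangle$. Consequently, $C_G(Q)$ is a $2$-group for every nontrivial $2$-subgroup $Q$ which is not conjugate to $\langle x\rangle$.

\begin{definition}
For $X\in\calS_k(G)$, set
\[\lambda(X)=X(\Delta\langle x\rangle)\otimes_{k\langle x\rangle}k.\]
The left and right actions of $x$ on $X(\Delta\langle x\rangle)$ agree. On the bimodules in $\calD(C)$ with this property, reduction modulo $x-1$ is a monoidal functor to $\calD(L)$. So we obtain a homomorphism $\lambda:\calS_k(G)\to\calR_k(L)$. Let $\rho:\calS_k(G)\to F$ be its composite with the quotient map, and let $I$ be the image of $\rho$.
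\end{definition}

\subsection{Twists which extend}

The following construction is of the type used in \cite[Section 6]{Ro01}.

\begin{prop}\label{prop:extend}
Let $Y\in\calR_k(L)$ be the cone of a chain map $\varphi:N\to A$, where $N$ is a complex of projective bimodules. Then $Y$ lies in the image of $\lambda$. In particular, $I$ contains the normal closure of $T$ in $F$.
\end{prop}
\begin{proof}
Regard $N\otimes_kk\langle x\rangle$ as a complex of $(kC,kC)$-bimodules, and set
\[\widetilde N=kG\otimes_{kC}\big(N\otimes_kk\langle x\rangle\big)\otimes_{kC}kG.\]
The map $\varphi\otimes1$ to $kC$, followed by multiplication, gives a chain map $\widetilde N\to kG$. Let $X$ be its cone.

The terms of $\widetilde N$ are summands of sums of copies of $k[G\times_{\langle x\rangle}G]$. If $Q\neq1$ is not conjugate to $\langle x\rangle$, then $\widetilde N(\Delta Q)=0$, and so $X(\Delta Q)=kC_G(Q)$. The fixed points of $\Delta\langle x\rangle$ on $G\times_{\langle x\rangle}G$ form the subset $C\times_{\langle x\rangle}C$. Hence $n\mapsto1\otimes n\otimes1$ induces an isomorphism $N\otimes_kk\langle x\rangle\cong\widetilde N(\Delta\langle x\rangle)$, which identifies the map to $kC$ with $\varphi\otimes1$. Therefore
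\[X(\Delta\langle x\rangle)\cong Y\otimes_kk\langle x\rangle,\]
and this is a tilting complex. By Proposition \ref{prop:local}, $X\in\calS_k(G)$, and $\lambda(X)=Y$.

The complex $T$ has the required form. So does each of its conjugates in $\calR_k(L)$, since tensoring a projective bimodule on either side with an object of $\calD(L)$ gives a projective bimodule.
\end{proof}

\subsection{The Borel-Smith obstruction}

We next show that no nonzero power of $R$ extends. This requires a count in the projective plane over $\mathbb{F}_2$.

\begin{lemma}\label{lem:count}
Let $E$ be elementary abelian of order $8$, and let $h$ be an integer-valued function on its subgroups of order at least $4$. For $u\in E^\#$, set
\[v_E(u)=\sum_{u\in P\leq E,\ |P|=4}h(P)-2h(E).\]
Then the integer
\[\delta(E)=\sum_{u\in U^\#}v_E(u)-2h(U)\]
is the same for all subgroups $U\leq E$ of order $4$.
\end{lemma}
\begin{proof}
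Every subgroup $P\neq U$ of order $4$ contains exactly one element of $U^\#$, while $U$ contains three. So the expression equals $\sum_{|P|=4}h(P)-6h(E)$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
For every $X\in\calS_k(G)$, we have $\theta(\lambda(X))=0$.
\end{theorem}
\begin{proof}
Set $Y=\lambda(X)$ and $M=X\otimes_{kG}k$. By Remark \ref{rmk:marks}, the h-mark $h(Q)=h_M(Q)$ is defined for every nontrivial $2$-subgroup $Q$ not conjugate to $\langle x\rangle$. It is invariant under $G$-conjugation. We apply Lemma \ref{lem:count} to this function, for various elementary abelian subgroups $E\leq G$ of order $8$.

If $u\in E^\#\cap H$, then $M(\langle u\rangle)$ restricts to an endotrivial complex for $E/\langle u\rangle$. Lemma \ref{lem:borel} gives $v_E(u)=h(\langle u\rangle)$. Hence, for every subgroup $U\leq E\cap H$ of order $4$,
\begin{equation}\label{eq:type}
\delta(E)=\tau(U),\qquad\text{where }\ \tau(U):=\sum_{u\in U^\#}h(\langle u\rangle)-2h(U).
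\end{equation}

Let $U_1=V$ and $U_2=V'$, both regarded as subgroups of the diagonal $L$. Let $U_0=\langle(z,1),(1,z)\rangle\leq H$. For $i=1,2$, the product $U_0U_i$ is an elementary abelian subgroup of $H$ of order $8$. By \eqref{eq:type}, we have $\tau(U_1)=\tau(U_0)=\tau(U_2)$. Applying \eqref{eq:type} again, now to $E_i=\langle x\rangle\times U_i$, we obtain
\begin{equation}\label{eq:equal}
\delta(E_1)=\delta(E_2).
\end{equation}

We compute $\delta(E_i)$ a second time, using the common subgroup $Z=\langle x,z\rangle$ of $E_1$ and $E_2$. The element $(z,1)\in H$ centralizes $U_i$ and conjugates $x$ to $xz$. It therefore normalizes $E_i$, and $v_{E_i}(xz)=v_{E_i}(x)$. Thus
\[\delta(E_i)=2v_{E_i}(x)+h(\langle z\rangle)-2h(Z).\]
The last two terms do not depend on $i$, so \eqref{eq:equal} gives $v_{E_1}(x)=v_{E_2}(x)$.

By Lemma \ref{lem:brauer}, $M(\langle x\rangle)\cong Yk$ as complexes of $kL$-modules. Taking a further Brauer construction shows that $h(\langle x\rangle\times Q)=h_Y(Q)$ for every nontrivial $2$-subgroup $Q\leq L$. Comparing with Definition \ref{def:theta}, we find $v_{E_i}(x)=\tau_Y(U_i)$. Hence $\theta(Y)=0$.
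\end{proof}

\begin{remark}
The subgroups $E_1$, $U_0U_1$, $U_0U_2$, $E_2$ form a cycle in which consecutive members share a Klein four group. The Borel-Smith conditions keep $\delta$ constant along three edges of this cycle. Across the fourth edge, $\delta$ changes by $2\theta(Y)$.
\end{remark}

\section{Infinite generation}

The last ingredient is a theorem on Fuchsian groups.

\begin{theorem}[\cite{Gr60}]\label{thm:greenberg}
A finitely generated subgroup $J$ of a nonelementary Fuchsian group $F$ which contains an infinite normal subgroup of $F$ has finite index in $F$.
\end{theorem}

We recall why this holds, since we have not assumed $F$ to be finitely generated. An infinite normal subgroup has the same limit set as $F$, and hence so does $J$. Let $\mathcal{N}$ be the convex hull of this limit set. As $J$ is finitely generated, $\mathcal{N}/J$ has finite area \cite[Theorem 10.1.2]{Be83}. That area is $[F:J]$ times the area of $\mathcal{N}/F$, which is positive.

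\begin{theorem}\label{thm:main}
The kernel of $\rho:\calS_k(G)\to F$ is $\calS_k^0(G)$. Its image $I$ is not finitely generated, and contains a free group of infinite rank with finite index. In particular, $\calS_k(G)$ is not finitely generated.
\end{theorem}
\begin{proof}
By Remark \ref{rmk:marks}, an element $X$ is locally Morita if and only if $X(\Delta\langle x\rangle)$ has homology in only one degree. This is a bounded complex of free modules over the local algebra $k\langle x\rangle$, and $\lambda(X)$ is its reduction modulo the radical. So one of the two complexes has homology in a single degree exactly when the other does. Thus $\ker\rho=\calS_k^0(G)$.

By Lemma \ref{lem:theta}, $\theta$ descends to a nonzero homomorphism $F\to\Z$. By Theorem \ref{thm:obstruction}, its kernel contains $I$, so $I$ has infinite index in $F$. By Proposition \ref{prop:extend}, $I$ contains the normal closure of $T$, which is infinite by Lemma \ref{lem:noncomm}. Theorems \ref{thm:fuchsian} and \ref{thm:greenberg} now show that $I$ is not finitely generated.

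Let $F_0\leq F$ be torsion-free of finite index. Then $I\cap F_0$ has finite index in $I$, and so it is not finitely generated either. It is the fundamental group of the surface $\Sigma/(I\cap F_0)$. This surface must be noncompact, so its fundamental group is free, and the rank is infinite.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The homomorphism $\rho$ depends only on the homotopy type of $X(\Delta\langle x\rangle)$. Infinite generation therefore persists under any other convention for identifying splendid stable autoequivalences, provided that it is compatible with tensor products and remembers this complex. One such convention is isomorphism in the homotopy category of the additive quotient of $\calD(G)$ by the projective bimodules, in analogy with \cite{Mi}.
\item Three related questions remain open here. We do not know whether $\calS_k(G')$ can fail to be finitely generated for a finite group $G'$ when $p$ is odd, or whether $\calR_k(G')$ can fail to be finitely generated for any $p$. We also have not determined whether the group of all stable autoequivalences of Morita type of $kG$, splendid or not, is finitely generated modulo algebra automorphisms.
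\end{enumerate}
\end{remark}

\end{document}
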